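\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{claim}[tw]{Claim}

\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Uw}{\mathbb U_\omega}
\newcommand{\bU}{\mathbf U}
\newcommand{\uop}{\mathbf\Omega}
\newcommand{\K}{\mathcal K}
\newcommand{\St}{\mathcal S}
\newcommand{\Rep}{\operatorname{Rep}_\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\Gurarii}{Gurari\u\i}

\title{A generic operator on the \Gurarii\ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

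\begin{document}
\maketitle

\begin{abstract}
We construct an almost homogeneous contraction on the \Gurarii\ space whose restrictions to invariant subspaces are exactly the strongly stable contractions of separable Banach spaces.
It differs from the universal operator of Garbuli\'nska-W\c egrzyn and Kubi\'s by a surjective isometry, and its isometric conjugacy class is a dense $G_\delta$ in the strong operator topology.
We determine exactly how fast the powers of an operator must grow if it is to contain all contractions.
The results extend to representations, with prescribed bounds on the norms, of any countable submonoid of a group. In this generality we characterize the bounds that admit a comeager conjugacy class.

\noindent
{\bf MSC (2020):} 47A15, 47A65, 46B04, 54E52.

\noindent
{\bf Keywords:} Universal operator, \Gurarii\ space, typical contraction, generic representation.
\end{abstract}

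\tableofcontents

\section{Introduction}

An operator $U$ can contain an operator $T$ isometrically in two ways.
One may ask for isometric embeddings $i$, $j$ with $Ui=jT$.
If $T$ maps a space into itself, one may also ask that $i=j$, in which case we call $T$ a \emph{part} of $U$.
Only the second relation preserves powers, eigenvalues and invariant subspaces.
It is the isometric form of the universality of Rota~\cite{Rota} and Caradus~\cite{Caradus}, who allow similarities and scalar multiples; see~\cite{Lemay} for recent work on that notion in Banach spaces.
On the Hilbert space, the parts of the backward shift of infinite multiplicity are the \emph{strongly stable} contractions, those with $T^nx\to0$ for every $x$.
Eisner and M\'atrai~\cite{EM} proved that the unitary conjugates of this shift are comeager among all contractions, in the strong operator topology.

For the first relation, Garbuli\'nska-W\c egrzyn and Kubi\'s~\cite{GK} constructed a contraction $\uop$ on the \Gurarii\ space $\G$ that contains all contractions between separable Banach spaces and is characterized by an extension property.
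They pointed out that this is weaker than universality with one embedding.
Operators with a fixed co-domain were then studied in \cite{CGK,GK2}, and noncommutative versions in~\cite{Lupini}.
Banakh and Garbuli\'nska-W\c egrzyn~\cite{BG} proved that the operators $I\uop J$, with $I,J$ surjective isometries, form a dense $G_\delta$ set of contractions on $\G$.
All these results treat the domain and the co-domain as unrelated spaces.

Our main result (Theorem~\ref{main}) is that one embedding suffices.
There is a surjective isometry $W$ of $\G$ such that, for $\bU=W\uop$, an operator $T$ on a separable space $X$ fits into a commutative diagram
$$\xymatrix{
\G \ar[r]^{\bU} & \G \\
X \ar[u]^i \ar[r]_T & X \ar[u]_i
}$$
with $i$ isometric if and only if $T$ is a strongly stable contraction.
The operator $\bU$ is almost homogeneous, an extension property determines it up to isometric conjugacy, and \emph{its conjugacy class is a dense $G_\delta$ set of contractions on $\G$}.
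Thus $\G$ satisfies the exact analogue of the theorem of Eisner and M\'atrai.
We recover the universality of $\uop$ by applying the theorem to the nilpotent operator $(x,y)\mapsto(0,Tx)$ on $X\oplus_\infty Y$, where $T\colon X\to Y$ is a contraction.
The residuality proved in~\cite{BG} follows too.
Rota's argument already shows that the backward shift on $c_0(C[0,1])$ has the same parts as $\bU$, and typical contractions are known to be strongly stable~\cite{GMM}.
What is new is that one operator on $\G$ is universal, homogeneous and generic at once.

One would like to capture \emph{all} contractions by one embedding.
A contraction cannot do this: for complex scalars the obstacle is Jamison's theorem~\cite{Jamison} that a power bounded operator on a separable space has only countably many unimodular eigenvalues.
We find the exact threshold (Corollary~\ref{growth}).
An operator $U$ on a separable space having all separable contractions as parts and satisfying $\norm{U^n}\le\rho_n$ for $n\ge1$ exists if and only if $\rho_n>1$ for all $n$ and $\rho_n\to\infty$.
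It can then be chosen on $\G$ and almost homogeneous.

We prove these facts for representations $\pi$ of a countable submonoid $M$ of a group, subject to bounds $\norm{\pi(s)}\le\omega(s)$.
Theorem~\ref{generic} decides, for every such pair $(M,\omega)$, whether there is a comeager conjugacy class on $\G$.
For instance, there is a generic $n$-tuple of contractions and a generic commuting $n$-tuple.
Doucha and Malicki~\cite{DM} showed that all conjugacy classes of isometric representations of an infinite group on $\G$ are meager.
This is the case $\omega\equiv1$ of our criterion, which also shows that a comeager class appears on every finitely generated group once the norms may grow like $(1+|s|)^a$, for any $a>0$.
We do not treat monoids that fail to embed into a group.

The construction and the back-and-forth argument follow the pattern of metric Fra\"iss\'e theory \cite{BY,KS,GK}.
The distance between tuples, and the link between its continuity and generic orbits, are adapted from Ben Yaacov and Henson~\cite{BH}.

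\section{Preliminaries}

Banach spaces are real and $\N=\{0,1,\dots\}$.
A \emph{contraction} is a linear operator of norm $\le1$.
An \emph{isometry} is a linear isometric map, not necessarily onto.
Two Banach spaces with a common closed subspace can be placed isometrically in a third one so that the two copies of this subspace coincide (the pushout).
We need three facts about the \Gurarii\ space; see \cite{survey,KS} and \cite{GK}.
\begin{enumerate}
\item[(G1)] Every separable Banach space admits an isometry into $\G$.
\item[(G2)] If $E\subs\G$ is finite-dimensional, every isometry $E\to\G$ is a norm limit of restrictions of surjective isometries of $\G$.
\item[(G3)] A separable Banach space $V$ is isometric to $\G$ if and only if for all finite-dimensional $E\subs F$, every isometry $i\colon E\to V$ and every $\eps>0$ there is an $\eps$-isometric $f\colon F\to V$ with $\norm{f\rest E-i}\le\eps$.
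\end{enumerate}

\subsection{Weights and modules}

Throughout, $M$ is a submonoid of a countable group $\Gamma$, with unit $1$.
Limits over $M$ are taken along the cofinite sets.
A \emph{weight} is a function $\omega\colon M\to(0,\infty)$ with $\omega(1)=1$ and $\omega(st)\le\omega(s)\omega(t)$.
We put $\omega=\infty$ on $\Gamma\setminus M$, and $1/\infty=0$.

An \emph{$\omega$-module}, or just a \emph{module}, is a Banach space $X$ with a unital left action of $M$ by linear operators such that $\norm{sx}\le\omega(s)\norm x$.
We write $\bar s$ for the contraction $s/\omega(s)$.
Submodules are closed.
An \emph{embedding} is an isometry commuting with the action, and an \emph{isomorphism} is a surjective embedding.
A vector $x$ is \emph{stable} if $\bar sx\to0$.
The stable vectors form a closed linear subspace, and the module is \emph{stable} if this is the whole space.
For $M=\N\subs\Z$, written additively, and $\omega\equiv1$, a module is a contraction and stability is strong stability.

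Given a Banach space $E$, let $\ell_\infty^\omega(E)$ be the module of functions $f\colon M\to E$ with
$$\norm f=\sup_{t\in M}\frac{\norm{f(t)}}{\omega(t)}<\infty,\qquad (sf)(t)=f(ts).$$
The functions with $f(t)/\omega(t)\to0$ form a submodule $c_0^\omega(E)$.
For $q\in M$ and $e\in E$, let $\delta_qe$ be the function equal to $e$ at $q$ and to $0$ elsewhere. For $q\in\Gamma\setminus M$ let $\delta_qe=0$.
These functions span a dense subspace of $c_0^\omega(E)$, and
\begin{equation}\label{delta}
s(\delta_{qs}e)=\delta_qe,\qquad \norm{\delta_qe}=\norm e/\omega(q)\qquad(q\in\Gamma,\ s\in M).
\end{equation}
We call $\omega$ \emph{proper} if $\omega(ps^{-1})\omega(s)\to\infty$ as $s\to\infty$, for each $p\in M$.
By \eqref{delta}, for $E\ne0$ this says exactly that $c_0^\omega(E)$ is stable.
All weights on $\N^n$ and on free monoids are proper.

As in Rota's model, a stable module $X$ embeds into $c_0^\omega(X)$ by
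$$x\mapsto\hat x,\qquad \hat x(t)=tx.$$
By (G1), every separable stable module therefore embeds into the separable module $c_0^\omega(\G)$.

\subsection{The distance between tuples}

Let $x=(x_1,\dots,x_n)$ be a tuple in a module.
For a finitely supported array of scalars $a=(a_{s,i})$, where $s\in M$ and $1\le i\le n$, put
$a\cdot x=\sum a_{s,i}\,\bar sx_i$ and $|a|=\sum|a_{s,i}|$.
For $n$-tuples $x$, $y$ in possibly different modules define
$$d(x,y)=\sup_{|a|\le1}\bigl|\,\norm{a\cdot x}-\norm{a\cdot y}\,\bigr|.$$
This is a pseudometric. It is preserved by embeddings and does not increase when corresponding entries are deleted.
Within one module, $d(x,y)\le\norm{x-y}:=\max_i\norm{x_i-y_i}$.
Empty tuples are allowed and are at distance $0$.
If the initial segments of two sequences $(x_i)$, $(y_i)$ are at distance $0$, then $x_i\mapsto y_i$ extends to an isomorphism between the submodules they generate.

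The next lemma is an equivariant form of the correction lemma of \cite{KS,CGK,GK}.

\begin{lm}\label{amalgam}
Let $x$, $y$ be $n$-tuples in modules $X$, $Y$.
Then $X$ and $Y$ embed into a module $Z$, in which they span a dense subspace, so that $\norm{x-y}\le d(x,y)$ in $Z$.
In particular, $Z$ is separable, or stable, if both $X$ and $Y$ are.
\end{lm}

\begin{proof}
Put $r=d(x,y)$ and consider on $X\oplus Y$ the seminorm
$$\norm{(u,v)}=\inf_a\bigl(\norm{u-a\cdot x}+\norm{v+a\cdot y}+r|a|\bigr).$$
Given $s$ and $a$, submultiplicativity of $\omega$ provides $a'$ with $|a'|\le|a|$, $\bar s(a\cdot x)=a'\cdot x$ and $\bar s(a\cdot y)=a'\cdot y$.
So $\bar s$, acting diagonally, does not increase the seminorm.
Since $\norm{a\cdot y}+r|a|\ge\norm{a\cdot x}$, we have $\norm{(u,0)}=\norm u$. In the same way $\norm{(0,v)}=\norm v$.
The array with the single entry $a_{1,i}=1$ shows that $\norm{(x_i,-y_i)}\le r$.
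Let $Z$ be the completion of the quotient by the null space.
\end{proof}

\subsection{The \Gurarii\ property for modules}

A module $U$ has the \emph{\Gurarii\ property} if it is separable and stable, and the following holds.
\begin{enumerate}
\item[($G_\omega$)] If $X$ is a submodule of a separable stable module $Y$, $i\colon X\to U$ is an embedding, $F\subs X$ is finite and $\eps>0$, then some embedding $j\colon Y\to U$ satisfies $\norm{jx-ix}<\eps$ for all $x\in F$.
\end{enumerate}
We shall use a finitary version, which makes sense for any class $\K$ of separable modules.
\begin{enumerate}
\item[($E_\K$)] If $x$ is a tuple in $U$, $(y,y')$ is a tuple in a member of $\K$ with $y$ of the same length as $x$, and $\eps>0$, then some tuple $(z,z')$ in $U$ satisfies
$$\norm{z-x}<d(x,y)+\eps,\qquad d\bigl((z,z'),(y,y')\bigr)<\eps.$$
\end{enumerate}
By the triangle inequality, it suffices to check ($E_\K$) for rational $\eps$, for $x$ with entries in a dense subset of $U$, and for $(y,y')$ in a $d$-dense set of tuples.
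We call $\K$ \emph{small} if, for every $n$, the $n$-tuples in its members form a $d$-separable family.
The class $\St$ of separable stable modules is small, because all its members embed into $c_0^\omega(\G)$.

\section{The construction}

\begin{prop}\label{exist}
For every small class $\K$ there is a separable module $U$ satisfying {\rm($E_\K$)}.
If $\K\subs\St$, then $U$ can be chosen stable.
\end{prop}

\begin{proof}
Fix a countable $d$-dense set $\mathcal D$ of tuples, of all lengths, in members of $\K$.
We build separable modules $0=U_0\subs U_1\subs\cdots$, choosing a countable dense subset of each one as it appears.
A \emph{task} consists of a tuple $x$ from the union of these subsets and a tuple $(y,y')\in\mathcal D$, with $y$ of the same length as $x$.
There are countably many tasks, so we can arrange to treat each of them at some stage $n$ at which $x$ lies in $U_n$.
At that stage, apply Lemma~\ref{amalgam} to $U_n$ and the module containing $(y,y')$.
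This gives $U_{n+1}\supseteq U_n$ containing a copy $(z,z')$ of $(y,y')$ with $\norm{z-x}\le d(x,y)$.
The completion of $\bigcup_nU_n$ is as required.
\end{proof}

\begin{lm}\label{forth}
Suppose that $U$ satisfies {\rm($E_\K$)}, $Y\in\K$, and $x$, $y$ are tuples in $U$, $Y$ with $d(x,y)=0$.
Then for every $\eps>0$ there is an embedding $j\colon Y\to U$ with $\norm{jy-x}<\eps$.
\end{lm}

\begin{proof}
Choose $\eps_k>0$ with $\sum_{k\ge0}\eps_k<\eps/2$.
Let $y^k$ be $y$ followed by the first $k$ terms of a dense sequence in $Y$, and let $x^0=x$.
By ($E_\K$) we find successively tuples $x^k$ in $U$ such that $d(x^k,y^k)<\eps_k$ and $x^{k+1}$, without its last entry, is within $\eps_k+\eps_{k+1}$ of $x^k$.
Each entry converges as $k\to\infty$, and the initial segments of the sequence of limits are at distance $0$ from the tuples $y^k$.
This defines $j$, and $\norm{jy-x}\le\sum_k(\eps_k+\eps_{k+1})<\eps$.
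\end{proof}

\begin{prop}\label{equiv}
A separable stable module satisfies {\rm($G_\omega$)} if and only if it satisfies {\rm($E_\St$)}.
Hence a module with the \Gurarii\ property exists.
\end{prop}

\begin{proof}
Lemma~\ref{forth} shows that ($E_\St$) implies ($G_\omega$).
Conversely, assume ($G_\omega$) and let $x$, $(y,y')$, $\eps$ be as in ($E_\St$).
By Lemma~\ref{amalgam} we may place $(y,y')$ in a separable stable module $Z\supseteq U$ with $\norm{x-y}\le d(x,y)$.
Take an embedding $j\colon Z\to U$ with $\norm{jx-x}<\eps$, and put $(z,z')=(jy,jy')$.
Existence now follows from Proposition~\ref{exist}.
\end{proof}

We denote the module just constructed by $\Uw$.
Modules that are not stable can also be extended to $\G$, by the following lemma. For actions by isometries, compare~\cite{BYiso}.

\begin{lm}\label{hull}
Every separable module embeds into a module whose underlying space is $\G$.
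\end{lm}

\begin{proof}
Let $X$ be a separable module contained, as a Banach space, in a separable space $V$.
Let $L$ be the space of functions $\xi\colon M\to V$ with the norm $\sum_t\omega(t)\norm{\xi(t)}$.
It is a module when $s$ acts by moving the value at $t$ to $st$.
The functions $\xi\in L$ with values in $X$ and with $\sum_t t\xi(t)=0$ form a submodule $N$.
For $v\in V$ and $\xi\in N$,
$$\norm{\delta_1v-\xi}\ge\norm{v-\xi(1)}+\Bigl\|\sum_{t\ne1}t\xi(t)\Bigr\|=\norm{v-\xi(1)}+\norm{\xi(1)}\ge\norm v.$$
So $v\mapsto\delta_1v+N$ is an isometry of $V$ into $L/N$.
It commutes with the action on $X$, as $\delta_sx-\delta_1(sx)\in N$.

Alternating this step with (G1), we obtain $X=X_0\subs V_0\subs X_1\subs V_1\subs\cdots$, where $(X_n)$ is a chain of separable modules and each $V_n$ is isometric to $\G$.
Let $V_\infty$ be the completed union. It is a module, and we check (G3).
Given $E\subs F$ and $i\colon E\to V_\infty$, take a basis $x$ of $E$ and a tuple $y$ in some $V_n$ that is close to $ix$.
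Lemma~\ref{amalgam} for the trivial monoid places $F$ and the span of $y$ in a finite-dimensional space $Z$ in which $x$ is close to $y$.
Apply (G3) in $V_n$ to $\operatorname{span}y\subs Z$ and restrict the resulting map to $F$.
\end{proof}

\section{Properties}

We first identify the space underlying $\Uw$, and prove universality and uniqueness.
Then we decide when $\Uw$ is generic, and finally we return to a single contraction.

\subsection{Recognizing the underlying space}

\begin{tw}\label{space}
If $\omega$ is proper, then every module $U$ with the \Gurarii\ property is isometric to $\G$ as a Banach space.
\end{tw}

\begin{proof}
Let $E\subs F$ be finite-dimensional, with $E\subs U$.
Using the pushout, regard $U$ and $F$ as subspaces of $\ell_\infty$.
Let $u_1\colon F\to\ell_\infty$ be the inclusion.
For $t\ne1$, use the Hahn--Banach theorem to extend the map $E\ni e\mapsto te$ to an operator $u_t\colon F\to\ell_\infty$ of the same norm.
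Then $\norm{u_t}\le\omega(t)$. Moreover $\norm{u_t}/\omega(t)\to0$, because $U$ is stable and $E$ is finite-dimensional.
Hence $k(f)=(u_tf)_{t\in M}$ defines an isometry $k\colon F\to c_0^\omega(\ell_\infty)$ with $k(e)=\hat e$ for $e\in E$.

Let $Y$ be the submodule generated by $k[F]$ and $\hat U=\{\hat x\colon x\in U\}$.
It is separable, and it is stable since $\omega$ is proper.
Apply ($G_\omega$) to $\hat U\subs Y$ and the embedding $\hat x\mapsto x$.
We obtain embeddings $j\colon Y\to U$ for which the isometry $jk$ is arbitrarily close to the identity on $E$.
This proves (G3).
\end{proof}

\subsection{Universality}

\begin{tw}\label{univ}
A separable module embeds into $\Uw$ if and only if it is stable.
An arbitrary class $\K$ of separable modules embeds into one separable module if and only if it is small, and that module can then be chosen on $\G$.
\end{tw}

\begin{proof}
For the first statement take $X=0$ in ($G_\omega$), and note that submodules of stable modules are stable.
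Smallness is necessary because $d(x,y)\le\norm{x-y}$.
It is sufficient by Proposition~\ref{exist}, Lemma~\ref{forth} with empty tuples, and Lemma~\ref{hull}.
\end{proof}

\begin{tw}\label{threshold}
For weights $\alpha$ and $\omega$ on $M$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] Some separable $\omega$-module contains a copy of every separable $\alpha$-module.
\item[\rm(ii)] $\alpha\le\omega$ and $\alpha(s)/\omega(s)\to0$.
\item[\rm(iii)] The weight $\omega$ is proper, and $\Uw$ contains a copy of every separable $\alpha$-module.
\end{enumerate}
\end{tw}

\begin{proof}
Under (ii), every $\alpha$-module is a stable $\omega$-module, and
$$\omega(ps^{-1})\omega(s)\ge\alpha(ps^{-1})\omega(s)\ge\alpha(p)\,\omega(s)/\alpha(s)\to\infty.$$
So (ii) implies (iii), which implies (i).

Let $V$ witness (i).
By \eqref{delta}, $s$ acts on $c_0^\alpha(\R)$ with norm $\alpha(s)$, so $\alpha\le\omega$.
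Suppose that $\alpha\ge c\,\omega$ on an infinite set $D\subs M$, with $c>0$.
For $\theta\colon D\to\{-1,1\}$ let $x_\theta\in\ell_\infty^\alpha(\R)$ be equal to $\theta\alpha$ on $D$ and to $0$ elsewhere, and let $y=\delta_1$.
For $s\in D$ the function $sx_\theta/\alpha(s)$ has norm $\le1$ and takes the value $\theta(s)$ at $1$.
Hence $\norm{sx_\theta/\alpha(s)+y}$ equals $2$ if $\theta(s)=1$, and is at most $1$ otherwise.
Embed the submodule generated by $x_\theta$ and $y$ into $V$, and call the images of these vectors $x'_\theta$, $y'_\theta$.
If $\theta(s)\ne\eta(s)$ for some $s\in D$, then
$$1\le\frac{\norm{s(x'_\theta-x'_\eta)}}{\alpha(s)}+\norm{y'_\theta-y'_\eta}\le c^{-1}\norm{x'_\theta-x'_\eta}+\norm{y'_\theta-y'_\eta}.$$
There are uncountably many $\theta$, so $V$ is not separable, a contradiction.
\end{proof}

\begin{wn}\label{growth}
Let $(\rho_n)_{n\ge1}$ be positive numbers.
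There is an operator $U$ on a separable Banach space, with $\norm{U^n}\le\rho_n$ for $n\ge1$, having all contractions of separable spaces as parts, if and only if $\rho_n>1$ for all $n$ and $\rho_n\to\infty$.
In that case one can take the operator on $\G$ given by $\Uw$, for a suitable weight $\omega$ on $\N$.
\end{wn}

\begin{proof}
If $U$ exists, then $\norm{U^n}\ge1$, since the identity of $\R$ is a part of $U$.
Theorem~\ref{threshold}, with $\alpha\equiv1$ and $\omega(n)=\norm{U^n}$, gives $\norm{U^n}\to\infty$.
So $U$ is not power bounded, which forces $\norm{U^n}>1$ for every $n\ge1$.

Conversely, put $\omega(0)=1$ and
$$\omega(n)=\min\{\rho_{n_1}\cdots\rho_{n_l}\colon n_1+\dots+n_l=n,\ n_i\ge1\}.$$
This is a weight with $1\le\omega(n)\le\rho_n$.
As $\inf_n\rho_n>1$ and $\rho_n\to\infty$, a bound on the product bounds both $l$ and all $n_i$.
Hence $\omega(n)\to\infty$, and Theorems \ref{threshold} and~\ref{space} apply.
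\end{proof}

\subsection{Uniqueness and almost homogeneity}

We call a module $U$ \emph{almost homogeneous} if every isomorphism between submodules of $U$ can be approximated, on any finite subset of its domain, by automorphisms of $U$.

\begin{tw}\label{unique}
Every module with the \Gurarii\ property is isomorphic to $\Uw$ and is almost homogeneous.
\end{tw}

\begin{proof}
Let $U$, $V$ have the \Gurarii\ property, let $x^0$, $y^0$ be tuples in $U$, $V$ with $d(x^0,y^0)=0$, and let $\eps>0$.
Both assertions will follow if we find an isomorphism $g\colon U\to V$ with $\norm{gx^0-y^0}<\eps$.

Choose $\eps_k>0$ with $\sum_{k\ge0}\eps_k<\eps/2$.
We define tuples $x^k$ in $U$ and $y^k$ in $V$ with $d(x^k,y^k)<\eps_k$.
For even $k$, we obtain $x^{k+1}$ by appending a vector to $x^k$.
Then ($E_\St$) in $V$ gives $y^{k+1}$ which, without its last entry, is within $\eps_k+\eps_{k+1}$ of $y^k$.
For odd $k$ we exchange the roles of $U$ and $V$.
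The appended vectors run through countable dense subsets of $U$ and $V$, each vector occurring infinitely often.

All entries converge, and an entry appended at step $k$ moves afterwards by at most $2\sum_{l\ge k}\eps_l$.
So the two sequences of limits are dense in $U$ and $V$.
Their initial segments are at distance $0$, hence they define an isomorphism $g$.
Only one of the two tuples is perturbed at each step, so $\norm{gx^0-y^0}\le\sum_k(\eps_k+\eps_{k+1})<\eps$.
\end{proof}

\subsection{Genericity}

Let $\Rep$ be the set of all $\omega$-module structures $\pi$ on $\G$, with the topology of pointwise convergence of the maps $(s,x)\mapsto\pi(s)x$.
It is a Polish space, on which the Polish group of surjective isometries of $\G$ acts continuously by conjugation.
We write $\G_\pi$ for the module given by $\pi$, and $x^\pi$ for a tuple $x$ regarded in $\G_\pi$.
Two points of $\Rep$ are conjugate exactly when their modules are isomorphic.

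We call $\omega$ \emph{recurrent} if there are distinct elements $\gamma_k\in\Gamma$, numbers $c_k>0$ and a nonempty set $J\subs\Gamma$ such that the limit
$$w(q)=\lim_{k\to\infty}\frac{\omega(\gamma_kq)}{c_k}\in[0,\infty]$$
exists for every $q\in\Gamma$, and
\begin{enumerate}
\item[(R1)] $\omega(q)\le w(q)<\infty$ for $q\in J$; in particular, $J\subs M$;
\item[(R2)] if $w(q)<\infty$ and $s\in M$, then $q\in J\iff qs\in J$.
\end{enumerate}
In words, a limit of rescaled translates of $\omega$ dominates $\omega$ on a whole connected component of the set where it is finite.

\begin{tw}\label{generic}
\begin{enumerate}
\item[\rm(a)] If $\omega$ is not recurrent, then it is proper, and $\{\pi\colon\G_\pi\cong\Uw\}$ is a dense $G_\delta$ subset of $\Rep$.
\item[\rm(b)] If $\omega$ is recurrent, then every conjugacy class in $\Rep$ is meager.
\end{enumerate}
\end{tw}

We postpone the proof and first work out the criterion in the main cases.

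\begin{prop}\label{examples}
\begin{enumerate}
\item[\rm(1)] A weight on $\N$ with $\inf_n\omega(n+1)/\omega(n)>0$ is not recurrent.
The weight $2^{b(n)}$, where $b(n)$ is the sum of the binary digits of $n$, is recurrent.
\item[\rm(2)] If $M$ is finitely generated and each $p\in M$ has only finitely many factorizations $p=ts$, then $\omega\equiv1$ is not recurrent.
This covers $\N^n$ and free monoids of finite rank.
\item[\rm(3)] A weight on $M=\Gamma$ is recurrent if and only if there are $c>0$ and distinct $\gamma_k$ with
$$\liminf_k\omega(\gamma_kq)/\omega(\gamma_k)\ge c\,\omega(q)\qquad\text{for all }q\in\Gamma.$$
Bounded weights on infinite groups are recurrent.
If $|\cdot|$ is a word length on a finitely generated group, then $K^{|s|}$ for $K>1$ and $(1+|s|)^a$ for $a>0$ are not recurrent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\omega$ is recurrent, and let $q=\min J$.
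Since $w(q)<\infty$, we have $\gamma_k\to+\infty$, and the hypothesis gives $w(q-1)<\infty$.
Then $q-1\in J$ by (R2), a contradiction.
For $2^{b(n)}$ take $\gamma_k=2^k$, $c_k=2$ and $J=\N$. Here $w=\omega$ on all of $\Z$.

(2) Suppose that $\omega$ is recurrent, and let $q\in J$.
For large $k$ the elements $\gamma_kq$ lie in $M$. Write them as shortest words in the generators.
For each $L$, one element $s$ of length $L$ is a suffix of infinitely many of these words, so $w(qs^{-1})=w(q)<\infty$.
By (R2), $qs^{-1}\in J\subs M$.
Thus $q$ has infinitely many factorizations, a contradiction.

(3) If $\omega$ is recurrent, then $J=\Gamma$ by (R2), and the displayed condition holds with $c=1/w(1)$.
Conversely, take $c_k=c\,\omega(\gamma_k)$ and $J=\Gamma$, and pass to a subsequence; note that $w\le\omega/c$.
If $\omega\le C$, then $\omega\ge1/C$ and $c=C^{-3}$ works.
For $K^{|s|}$ and any $L$, some $q$ of length $L$ satisfies $|\gamma_kq|=|\gamma_k|-L$ for infinitely many $k$. This would give $c\le K^{-2L}$ for all $L$.
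For $(1+|s|)^a$ the ratios tend to $1$, whereas $\omega$ is unbounded.
\end{proof}

We turn to the proof of Theorem~\ref{generic}.
For a finite $S\subs M$ and $\eta>0$, call a linear map $u$ between modules \emph{$(S,\eta)$-equivariant} if $\norm{s\,u(z)-u(sz)}\le\eta\norm z$ for all $s\in S$ and all $z$.

\begin{lm}\label{transfer}
Let $O$ be a neighborhood of $\pi\in\Rep$.
There are $S$ and $\eta$ with the following property.
If $\sigma\in\Rep$, $u\colon\G_\pi\to\G_\sigma$ is an $(S,\eta)$-equivariant isometry, $x\in\G$ and $\eps>0$, then $O$ contains a conjugate $\tau$ of $\sigma$ with $d(x^\tau,(ux)^\sigma)<\eps$.
\end{lm}

\begin{proof}
Choose $S$, $\eta$ and a finite subset $F$ of the unit ball so that $O$ contains every $\tau$ with $\norm{\tau(s)z-\pi(s)z}<2\eta$ for $s\in S$, $z\in F$.
By (G2), take a surjective isometry $g$ very close to $u$ on $F\cup\pi(S)F\cup\{x\}$, and put $\tau(s)=g^{-1}\sigma(s)g$.
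Then $\norm{\tau(s)z-\pi(s)z}=\norm{\sigma(s)gz-g\pi(s)z}<2\eta$ for $s\in S$, $z\in F$.
Also $d(x^\tau,(ux)^\sigma)\le\norm{gx-ux}<\eps$.
\end{proof}

Given $S$, $\eta$ and $p\in M$, there is a finitely supported $\phi\colon\Gamma\to[0,1]$ with
\begin{equation}\label{cutoff}
\phi(1)=1,\quad\phi(p)\ge\tfrac12,\quad\omega(s)\,|\phi(qs)-\phi(q)|\le\eta\quad(q\in\Gamma,\ s\in S).
\end{equation}
Indeed, on the subgroup generated by $S\cup\{p\}$ take $\max(0,1-|q|/L)$, with $|q|$ the word length and $L$ large, and put $\phi=0$ elsewhere.
For $\pi\in\Rep$ the formula
\begin{equation}\label{u}
u(z)(t)=\phi(t)\,\pi(t)z
\end{equation}
defines an isometry $u\colon\G_\pi\to c_0^\omega(\G)$.
It is $(S,\eta)$-equivariant, because the value of $s\,u(z)-u(\pi(s)z)$ at $t$ is $(\phi(ts)-\phi(t))\,\pi(ts)z$.
Together with Lemma~\ref{transfer}, this proves:

\begin{lm}\label{dense}
If $c_0^\omega(\G)$ embeds into $\G_\sigma$, then the conjugacy class of $\sigma$ is dense in $\Rep$. \qed
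\end{lm}

The next lemma is the only place where non-recurrence is used.

\begin{lm}\label{key}
Assume that $\omega$ is not recurrent.
Let $\sigma_k$, $k\in\N$, be $\omega$-module structures on a Banach space $Y$, and let $y_q\in Y$, $q\in\Gamma$, satisfy
$$\norm{y_q}\le1/\omega(q),\qquad\lim_k\sigma_k(s)y_{qs}=y_q\qquad(q\in\Gamma,\ s\in M).$$
Then $\sigma_k(m_k)y_p/\omega(m_k)\to0$ for every $p\in M$ and every sequence of distinct elements $m_k\in M$.
\end{lm}

\begin{proof}
Otherwise, passing to a subsequence, we have $\norm{\sigma_k(m_k)y_p}\ge c_k:=\eps\,\omega(m_k)$ for some $\eps>0$.
Put $\gamma_k=m_kp^{-1}$.
By a diagonal argument we may assume that $w(q)=\lim_k\omega(\gamma_kq)/c_k$ exists in $[0,\infty]$ for every $q\in\Gamma$, and that
$$\beta(q)=\lim_k\norm{\sigma_k(\gamma_kq)y_q}/c_k$$
exists whenever $w(q)<\infty$. For such $q$ we have $\gamma_kq\in M$ for large $k$, and $\beta(q)\le w(q)/\omega(q)$.
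If $w(q)<\infty$ and $s\in M$, then $w(qs)\le w(q)\omega(s)<\infty$ and
$$\norm{\sigma_k(\gamma_kqs)y_{qs}-\sigma_k(\gamma_kq)y_q}\le\omega(\gamma_kq)\,\norm{\sigma_k(s)y_{qs}-y_q}=o(c_k).$$
So $\beta(qs)=\beta(q)$.
The set $J=\{q\colon w(q)<\infty,\ \beta(q)\ge1\}$ contains $p$ and satisfies (R1) and (R2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}(a)]
Apply Lemma~\ref{key} to $Y=c_0^\omega(\R)$, with every $\sigma_k$ the usual action and $y_q=\delta_q$.
It shows that each $\delta_p$ is stable, so $\omega$ is proper.
By Theorems \ref{space}, \ref{univ} and Lemma~\ref{dense}, the class $\mathcal U=\{\pi\colon\G_\pi\cong\Uw\}$ is dense.
We show in three steps that it is a $G_\delta$.

\emph{Step 1. If $\sigma_k\to\pi\in\mathcal U$ and $m_k\in M$ are distinct, then $\sigma_k(m_k)x/\omega(m_k)\to0$ for every $x\in\G$.}
The vectors $x$ with this property form a closed linear subspace $H$.
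Let $h\colon c_0^\omega(\G)\to\G_\pi$ be an embedding and $e\in\G$ a unit vector.
By \eqref{delta}, Lemma~\ref{key} applies to $y_q=h(\delta_qe)$.
So $H$ contains the range of every such $h$.
Now apply ($G_\omega$) to the submodule $\{\hat x\colon x\in\G_\pi\}$ of $c_0^\omega(\G)$ and the embedding $\hat x\mapsto x$.
It shows that these ranges come arbitrarily close to any given vector.
Thus $H=\G$.

\emph{Step 2.} For $x\in\G$ define $\Phi_x\colon\Rep\to\ell_\infty^\omega(\G)$ by $\Phi_x(\sigma)=(\sigma(s)x)_{s\in M}$.
Let $\mathcal C$ be the set of points at which all $\Phi_x$ are norm continuous.
Since $\norm{\Phi_x(\sigma)-\Phi_{x'}(\sigma)}\le\norm{x-x'}$, countably many $x$ suffice, and $\mathcal C$ is a $G_\delta$.

We claim that $\mathcal U\subs\mathcal C$.
Otherwise there are $\sigma_k\to\pi\in\mathcal U$, $x\in\G$, $\eps>0$ and $m_k\in M$ with
$\norm{\sigma_k(m_k)x-\pi(m_k)x}\ge\eps\,\omega(m_k)$.
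No element occurs infinitely often among the $m_k$, as $\sigma_k\to\pi$, so we may assume that they are distinct.
This contradicts Step~1 and the stability of $\G_\pi$.

\emph{Step 3.} The map $\Phi_x$ sends the dense set $\mathcal U$ into the closed subspace $c_0^\omega(\G)$.
Hence $\G_\pi$ is stable for every $\pi\in\mathcal C$.
By Proposition~\ref{equiv} and Theorem~\ref{unique}, $\mathcal U$ is the set of those $\pi\in\mathcal C$ for which $\G_\pi$ satisfies ($E_\St$).
For each tuple $x$ in $\G$ we have
$$d(x^\sigma,x^\pi)\le\max_i\norm{\Phi_{x_i}(\sigma)-\Phi_{x_i}(\pi)},$$
so $\pi\mapsto x^\pi$ is $d$-continuous on $\mathcal C$.
Therefore, for fixed $x$, $(y,y')$ and $\eps$, the existence of $(z,z')$ as in ($E_\St$) is a relatively open condition on $\pi\in\mathcal C$.
Countably many such conditions suffice, because $\St$ is small.
So $\mathcal U$ is a $G_\delta$ in $\mathcal C$, hence in $\Rep$.
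\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}(b)]
Let $\gamma_k$, $c_k$, $w$, $J$ witness recurrence, and fix $p\in J$.
By Lemma~\ref{hull}, there is $\sigma_0\in\Rep$ such that $\G_{\sigma_0}$ contains $c_0^\omega(\G)$.
By \eqref{delta}, some unit vector $x\in\G$ satisfies $\norm{\sigma_0(p)x}=\omega(p)$.
Put
$$O_0=\{\pi\colon\norm{\pi(p)x}>\omega(p)/2\},\qquad\kappa=\frac{\omega(p)}{16\,w(p)}.$$
The set $O_0$ is open and nonempty, and $\kappa>0$.

\begin{claim}\label{osc}
For every nonempty open $O\subs O_0$, the set $\{x^\tau\colon\tau\in O\}$ has $d$-diameter at least $\kappa$.
\end{claim}

We first deduce (b) from the claim.
There is a dense conjugacy class by Lemma~\ref{dense}, so every class is meager or comeager, by the topological zero--one law \cite[8.46]{Kechris}.
Suppose that the class of $\sigma$ is comeager, and let $(z_n)$ be dense in $\G$.
The sets $\{\pi\colon d(x^\pi,z_n^\sigma)\le\kappa/3\}$ cover this class.
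They are closed, since $d$ is a supremum of continuous functions of $\pi$.
By the Baire category theorem, one of them contains a nonempty open subset of $O_0$.
This contradicts the claim.

To prove the claim, fix $\pi\in O$. Take $S$, $\eta$ from Lemma~\ref{transfer}, and $\phi$, $u$ as in \eqref{cutoff} and \eqref{u}.
Let $Q$ be the support of $\phi$, let $Q'=Q\cup QS^{-1}$, and let $\psi$ be equal to $\phi$ on $J$ and to $0$ elsewhere.
If $q\notin J$ and $qs\in J$ for some $s\in M$, then $w(q)=\infty$ by (R2).
Since $Q'$ is finite, this and (R1) show that for all large $k$:
\begin{enumerate}
\item[(i)] $\gamma_kq\in M$ and $\omega(\gamma_kq)\ge c_k\omega(q)/2$ for $q\in Q'\cap J$;
\item[(ii)] $c_k\omega(qs)\le\eta\,\omega(\gamma_kq)$ whenever $q\in Q'\setminus J$, $s\in S$ and $qs\in J$;
\item[(iii)] $\omega(\gamma_kp)\le2w(p)c_k$.
\end{enumerate}
For such $k$ define $v_k\colon\G_\pi\to c_0^\omega(\G)$ by
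$$v_k(z)=\frac{c_k}2\sum_{q\in Q\cap J}\phi(q)\,\delta_{\gamma_kq}\,\pi(q)z.$$
By (i), $v_k$ is a contraction.
Let $s\in S$ and $t=\gamma_kq\in M$, where $q\in\Gamma$.
As $q\in J$ implies $qs\in J$, the value of $s\,v_k(z)-v_k(\pi(s)z)$ at $t$ is zero unless $q\in Q'$ and $qs\in J$. In that case it equals
$$\frac{c_k}2\bigl(\psi(qs)-\psi(q)\bigr)\,\pi(qs)z.$$
The norm of this vector is at most $\eta\,\omega(t)\norm z$, by (i) and \eqref{cutoff} if $q\in J$, and by (ii) if $q\notin J$.
Thus $v_k$ is $(S,\eta)$-equivariant, and both $v_k(z)$ and $s\,v_k(z)-v_k(\pi(s)z)$ are supported in $\gamma_kQ'$.
The corresponding functions for $u$ are supported in $Q'$.

Fix $N\ge1$.
The $\gamma_k$ are distinct, so we can choose large $k_1,\dots,k_N$ for which $Q',\gamma_{k_1}Q',\dots,\gamma_{k_N}Q'$ are pairwise disjoint.
Then $v=u+v_{k_1}+\dots+v_{k_N}$ is an $(S,\eta)$-equivariant contraction. It is an isometry because $v(z)(1)=z$.
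Put $m_i=\gamma_{k_i}p$ and $A=\frac1N\sum_{i=1}^N\bar m_i$.
Evaluating at $1$ and using (iii), we get
$$\norm{A\,v(x)}\ge\frac1N\sum_{i=1}^N\frac{c_{k_i}}{2\,\omega(m_i)}\,\phi(p)\,\norm{\pi(p)x}\ge\kappa.$$
On the other hand, for each $t\in M$ at most $|Q|$ of the elements $tm_i$ lie in $Q$, so $\norm{A\,u(x)}\le|Q|/N$.
Therefore $d(u(x),v(x))\ge\kappa-|Q|/N$.
Lemma~\ref{transfer}, applied to $u$ and to $v$ as maps into $\G_{\sigma_0}$, yields $\tau,\tau'\in O$ with $x^\tau$, $x^{\tau'}$ arbitrarily $d$-close to $u(x)$, $v(x)$.
Since $Q$ does not depend on $N$, the claim follows.
\end{proof}

\subsection{A single contraction}

Let $M=\N$ and $\omega\equiv1$. By Theorem~\ref{space}, the module $\Uw$ is a contraction $\bU$ on $\G$.
To compare it with $\uop$, we use the uniqueness theorem of~\cite{GK}.
It says that a contraction $U$ on $\G$ satisfies $\uop I=I'U$ for some surjective isometries $I$, $I'$, provided the following holds.
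\begin{enumerate}
\item[($G$)] Let $T\colon X\to Y$ be a contraction between finite-dimensional spaces, mapping a subspace $X_0$ into a subspace $Y_0$. Let $i\colon X_0\to\G$ and $j\colon Y_0\to\G$ be isometries with $Ui=jT\rest X_0$. Then for every $\eps>0$ there are $\eps$-isometric maps $i'\colon X\to\G$ and $j'\colon Y\to\G$ such that $i'\rest X_0-i$, $j'\rest Y_0-j$ and $Ui'-j'T$ have norm less than $\eps$.
\end{enumerate}

\begin{tw}\label{main}
The contraction $\bU$ on $\G$ has the following properties.
\begin{enumerate}
\item[\rm(a)] An operator on a separable Banach space is a part of $\bU$ if and only if it is a strongly stable contraction.
\item[\rm(b)] It is almost homogeneous. Up to isometric conjugacy, it is the only strongly stable contraction on a separable space that satisfies {\rm($G_\omega$)}.
\item[\rm(c)] Its conjugates by surjective isometries form a dense $G_\delta$ set among the contractions on $\G$, in the strong operator topology.
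\item[\rm(d)] It is isometrically conjugate to $W\uop$, for some surjective isometry $W$ of $\G$.
\end{enumerate}
\end{tw}

\begin{proof}
Parts (a) and (b) are cases of Theorems \ref{univ} and~\ref{unique}.
Multiplication of contractions is strongly continuous, so $\Rep$ is the space of contractions with the strong operator topology.
Thus (c) follows from Theorem~\ref{generic} and Proposition~\ref{examples}(1).

For (d) we verify ($G$) for $\bU$.
Using two pushouts, regard $\G$ as a subspace of $\ell_\infty$ in such a way that $i$ and $j$ extend to isometries $i_1\colon X\to\ell_\infty$ and $j_1\colon Y\to\ell_\infty$.
As in the proof of Theorem~\ref{space}, there is an isometry $k\colon Y\to c_0(\ell_\infty)$ with $k(y)=(\bU^njy)_{n\ge0}$ for $y\in Y_0$.
Define
$$l(x)=\bigl(i_1x,\ k(Tx)(0),\ k(Tx)(1),\ \dots\bigr)\qquad(x\in X).$$
Then $l$ is an isometry, and $Bl=kT$, where $B$ is the backward shift on $c_0(\ell_\infty)$.
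For $x\in X_0$ we have $jTx=\bU ix$, so $l(x)=(\bU^nix)_{n\ge0}$.

Let $Z$ be the submodule of $c_0(\ell_\infty)$ generated by $l[X]$, $k[Y]$ and all $\hat z$ with $z\in\G$.
By ($G_\omega$) there is an embedding $h\colon Z\to\Uw$ such that $z\mapsto h(\hat z)$ is within $\eps$ of the identity on the finite-dimensional space $i[X_0]+j[Y_0]$.
The isometries $i'=hl$ and $j'=hk$ satisfy $\bU i'=j'T$ and witness ($G$).
Hence $\uop I=I'\bU$ for some surjective isometries $I$, $I'$, and $I\bU I^{-1}=W\uop$ with $W=I(I')^{-1}$.
\end{proof}

\end{document}
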